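\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Kab}{K^{\rm ab}}
\newcommand{\hhat}{\hat{h}}
\newcommand{\dhat}{\widehat{\deg}\,}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\f}{{\mathfrak f}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\pf{{\sc Proof. }}
\def\qed{\hfill $\blacksquare$\smallskip}

\begin{document}

\title[Canonical heights over fields of singular moduli]
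{Lower bounds for the canonical height on abelian varieties over fields
generated by singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be the field generated by the singular moduli $j(\sqrt{-q})$, where
$q$ runs over all primes. We show that for every abelian variety $A$ over a
number field $K$ there is a constant $C>0$ such that only finitely many points
of $A(KL)$ have canonical height less than $C$. The same holds for any
compositum of ring class fields whose discriminants have bounded pairwise
common divisors. No local condition, such as a common supersingular prime, is
needed. The main step is an inequality which bounds the root discriminant of
certain Galois extensions generated by points of small height in terms of
their degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{introsection}

Let $A$ be an abelian variety over a number field $K$, and let $\hhat$ be the
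canonical height attached to a symmetric ample line bundle on $A$. Following
Baker \cite{Baker}, we say that a subset of $A(\Kbar)$ has the {\em strong
discreteness property} if, for some $C>0$, it contains only finitely many
points with $\hhat(P)<C$. This does not depend on the line bundle. It implies
that $\hhat$ has a positive lower bound on the non-torsion points of the set.

A {\em quadratic discriminant} is a non-square integer $D\equiv 0,1 \pmod 4$.
We write $H_D$ for the narrow ring class field of the quadratic order of
discriminant $D$. When $D<0$, it is generated over $\Q(\sqrt D)$ by the
$j$-invariant of an elliptic curve with complex multiplication by that order.
Each $H_D$ is abelian over a quadratic field, but a compositum of infinitely
many of them is usually not abelian over any number field. Our main result
concerns such composita.

\begin{theorem}
\label{maintheorem}
Let $D_1,D_2,\ldots$ be quadratic discriminants such that the numbers
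$\gcd(D_i,D_j)$, $i\neq j$, are bounded, and let $L$ be the compositum of the
fields $H_{D_i}$. Then $A(KL)$ has the strong discreteness property for every
number field $K$ and every abelian variety $A/K$.
\end{theorem}

Taking the discriminants $-4q$ with $q$ prime, we obtain:

\begin{cor}
\label{maincor}
For every abelian variety $A$ over a number field $K$, the group of points of
$A$ over
\[
K\bigl(j(\sqrt{-2}),\,j(\sqrt{-3}),\,j(\sqrt{-5}),\,j(\sqrt{-7}),\,
j(\sqrt{-11}),\ldots\bigr)
\]
has the strong discreteness property.
\end{cor}

Galateau \cite{Galateau} proved a lower bound for the Weil height on certain
infinite fields generated by singular moduli. He requires the corresponding
elliptic curves to be simultaneously supersingular above one fixed prime.
There is no such prime for the family in Corollary~\ref{maincor}.

\begin{remark}
\label{nolocal}
The usual local criteria do not apply to $L=\prod_q H_{-4q}$. Every prime $p$
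splits in infinitely many of the fields $\Q(\sqrt{-q})$, and the class of a
prime above $p$ then has order at least $\log(q/4)/\log p$. The center of
$\Gal(L/\Q)$ is killed by $2$. So even the fixed field of the center has
unbounded residue degrees at every prime, contrary to what is required in
\cite{ADZ}. Moreover complex conjugation has infinitely many conjugates in
$\Gal(L/\Q)$, so $L$ is not a finite extension of a totally real field.
\end{remark}

In place of a congruence at one prime, we use the size of the whole
discriminant. If $F/F_0$ is an extension of number fields with relative
discriminant $\mathfrak d$, put
\[
\delta(F/F_0)=\frac{\log {\rm N}\mathfrak d}{[F:\Q]}
=\log\rd(F)-\log\rd(F_0),
\]
where $\rd$ denotes the root discriminant. When $F_0\supseteq K$, define
$\delta_A(F/F_0)$ by the same quotient, after removing from $\mathfrak d$ the
primes lying over places of bad reduction of $A/K$.

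\begin{theorem}
\label{maintheorem2}
Let $A/K$ be a geometrically simple abelian variety, let $b,s\geq 1$ be
integers, and let $\epsilon>0$. There are constants $C,C'>0$ with the
following property.

Let $F/K$ be a finite Galois extension with group $G$. Let $N\subseteq H$ be
normal subgroups of $G$ with $[H:N]=s$, and suppose that every element of $N$
has at most $b$ conjugates in $G$. Let $P\in A(F)$ be a point such that
\begin{enumerate}
\item the $G$-conjugates of $P$ generate $F$ over $F^H$, and
\item $\sigma P-P$ is non-torsion for every $\sigma\in N$ other than $1$.
\end{enumerate}
If $\hhat(P)<C$, then
\[
\delta_A(F/F^H)\leq \Bigl(\frac{s+1}{4}+\epsilon\Bigr)\log|N|+C'.
\]
\end{theorem}

For ring class fields we have $s\leq 2$, so the coefficient is at most
$\frac34+\epsilon$. On the other hand, the class number formula shows that the
root discriminant of such a field is essentially at least its degree.
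Theorem~\ref{maintheorem} comes from this discrepancy.

\begin{remark}
The classical inequalities between heights and discriminants, such as
Silverman's \cite{Silverman} or the one obtained from Elkies' lemma on
elliptic curves \cite[Section~2]{Baker}, contain the height multiplied by the
degree. They give a lower bound independent of the degree only when $\delta$
is at least proportional to the degree, as in Widmer's criterion
\cite{Widmer}. Theorem~\ref{maintheorem2} gives one when $\delta$ is
proportional to the logarithm of the degree. We apply Bost's slope method
\cite{Bost1} to about $\log|N|$ conjugates of $P$ at once. The idea of using
several conjugates in a Galois extension is due to Amoroso--David \cite{AD}
and Amoroso--Masser \cite{AM}, who use a bounded number of them.
\end{remark}

\begin{remark}
We use the equidistribution theorem in its qualitative form, so the proof as
given does not produce effective constants.
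\end{remark}

We end by describing the context of these results and their limits. A positive
lower bound for the height of non-torsion points of $A(\Kab)$ was proved by
Baker \cite{Baker} for elliptic curves with complex multiplication or
non-integral $j$-invariant, and by Baker--Silverman \cite{BS} in general.
Baker also asked whether such a bound holds over the field generated by all
torsion points of $A$. Habegger \cite{Habegger} showed that it does for
elliptic curves over $\Q$, using a supersingular prime. For the Weil height,
fields of bounded root discriminant, which lie at the opposite extreme from
ours, are treated in the recent preprint \cite{JT}.

We do not answer Baker's question. For an elliptic curve $E$ without complex
multiplication, the field $K(E[\ell])$ has degree about $\ell^4$ and root
discriminant about $\ell$, and its Galois group has large conjugacy classes.
So Theorem~\ref{maintheorem2} says nothing about it. We also do not prove the
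analogue of Theorem~\ref{maintheorem} for the multiplicative group, and we
leave the following open.

\medskip

{\bf Question:} Does Theorem~\ref{maintheorem} remain true without the
hypothesis on common divisors, and in particular for the field generated by
all singular moduli?

\section{Background facts on canonical heights}
\label{backgroundsection}

Let $\LL$ be a symmetric very ample line bundle on $A/K$, rigidified at the
origin, and let $g=\dim A$. At each place $v$, the bundle $\LL$ carries a
canonical metric $\|\cdot\|_v$. If $P\in A(F)$ and $u$ is a section not
vanishing at $P$, then
\[
\hhat(P)=-\sum_{v\in M_F}\frac{[F_v:\Q_v]}{[F:\Q]}\log\|u(P)\|_v .
\]
The isomorphism $[n]^*\LL\cong\LL^{n^2}$ is an isometry at every place.

By a {\em hermitian lattice} over a number field $\Omega$ we mean a finitely
generated projective $\OO_\Omega$-module $\EE$ with hermitian norms at the
archimedean places. We write $\dhat\EE$ for its Arakelov degree divided by
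$[\Omega:\Q]$, and $\mu(\EE)=\dhat\EE/{\rm rank}\,\EE$ for its slope. The
degree is additive in exact sequences. The lattice is {\em semistable} if
every nonzero torsion-free quotient has slope at least $\mu(\EE)$.

The following theorem is due to Bost and builds on work of Moret-Bailly; see
\cite[Section~4]{Bost1}, \cite[Section~4]{Bost2}, \cite{Bost3}, and the summary
of Moret-Bailly models in \cite[Section~3]{Pazuki}.

\begin{theorem}
\label{Bost}
Let $B$ be an abelian variety over $\Qbar$ with stable Faltings height
$h_F(B)$. Let $\MM$ be a rigidified symmetric ample line bundle on $B$, and
let $\Sigma\subset B(\Qbar)$ be finite. Over every sufficiently large number
field $\Omega$ there is an $\OO_\Omega$-lattice $\EE$ in $H^0(B,\MM)$ with the
following properties.
\begin{enumerate}
\item For $f\in\EE$, $Q\in\Sigma$ and $v$ finite, we have $\|f(Q)\|_v\leq1$.
\item At a place of good reduction, $\EE$ is the module of sections of the
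rigidified extension of $\MM$ to the abelian scheme.
\item With the $L^2$-norms for the Haar probability measures, $\EE$ is
semistable, and
\[
\mu(\EE)=\frac14\log\frac{h^0(B,\MM)}{(2\pi)^{\dim B}}-\frac12h_F(B).
\]
\end{enumerate}
\end{theorem}

The term $\frac14\log h^0(B,\MM)$ is essential for us. There is no such term
for the lattice spanned by a set of monomials on a torus.

\medskip

Next we recall the reproducing kernel of $\MM=[n]^*\LL$. Put
\[
r=h^0(A,\MM)=n^{2g}h^0(A,\LL).
\]
Fix an embedding $\Kbar\subset\C$, write $A(\C)=\C^g/\Lambda$, and let
$|\cdot|$ be the norm given by the Riemann form of $\LL$. Define
\[
\theta_n(z)=\sum_{\lambda\in\Lambda}e^{-\pi n^2|z+\lambda|^2/2}.
\]
Since $\Lambda$ has covolume $h^0(A,\LL)$, the mean value of $\theta_n$ on
$A(\C)$ is $2^g/r$.

For $x\in A(\C)$, choose a unit vector in the fiber of $\MM$ at $x$.
Evaluation at $x$ then becomes a linear form $e_x$ on the Hilbert space
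$H^0(A_\C,\MM)$.

\begin{lemma}
\label{kernel}
If $n$ is large enough in terms of $(A,\LL)$, then for all $x,y\in A(\C)$,
\[
\frac r2\leq\|e_x\|^2\leq 2r
\qquad\text{and}\qquad
\frac{|\langle e_x,e_y\rangle|^2}{\|e_x\|^2\|e_y\|^2}\leq 2\theta_n(x-y).
\]
\end{lemma}

\pf The reproducing kernel of a space of theta functions is the sum over
$\Lambda$ of the translates of the Fock kernel on $\C^g$. With our
normalizations, the term indexed by $\lambda$ has norm
$re^{-\pi n^2|x-y+\lambda|^2/2}$. Hence
\[
|\langle e_x,e_y\rangle|\leq r\theta_n(x-y),\qquad
\bigl|\|e_x\|^2-r\bigr|\leq r(\theta_n(0)-1).
\]
For large $n$ we have $\theta_n(0)\leq 3/2$, which gives the first assertion.
The quotient in the second assertion is at most $1$, so it is at most its own
square root. That square root is at most $2\theta_n(x-y)$.
\qed

\begin{lemma}
\label{equidistribution}
Suppose that $A$ is geometrically simple, and fix $n$. There is an
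$\epsilon_n>0$ such that, for every non-torsion $Q\in A(\Kbar)$ with
$\hhat(Q)<\epsilon_n$, the average of $\theta_n$ over the
$\Gal(\Kbar/K)$-orbit of $Q$ is at most $2^{g+1}/r$.
\end{lemma}

\pf The proper torsion subvarieties of $A$ are torsion points. A sequence of
non-torsion points with heights tending to $0$ is therefore strict, and by
Zhang's theorem \cite{Zhang} its Galois orbits become equidistributed with
respect to Haar measure. The lemma follows because $\theta_n$ is continuous.
\qed

\section{Preliminary Lemmas}
\label{lemmasection}

We begin with a form of the slope inequality.

\begin{lemma}
\label{slopelemma}
Let $\varphi:\EE\to\UU$ be a homomorphism of hermitian lattices which is
surjective over $\Omega$. Suppose that $\EE$ is semistable, that $\UU$ has
rank $\rho\geq1$, and that the squared Hilbert--Schmidt norm of $\varphi$ is
at most $\beta$ at every archimedean place. Then
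\[
\dhat\UU\geq\rho\Bigl(\mu(\EE)-\frac12\log\frac\beta\rho\Bigr).
\]
\end{lemma}

\pf The lattice $\EE/\ker\varphi$ has degree at least $\rho\mu(\EE)$. The
determinant of the induced map from this lattice to $\UU$ has norm at most $1$
at the finite places. At an archimedean place its norm is the product of the
$\rho$ nonzero singular values of $\varphi$. This product is at most
$(\beta/\rho)^{\rho/2}$ by the arithmetic-geometric mean inequality.
\qed

If $X,Y$ are $F_0$-subspaces of a field $F$, we write $XY$ for the span of the
products $xy$. We will use the linear analogue of Kneser's addition theorem,
due to Hou, Leung and Xiang \cite{HLX}.

\begin{theorem}
\label{Kneser}
Let $F/F_0$ be a finite separable extension, let $X,Y$ be nonzero
$F_0$-subspaces of $F$, and let $M$ be the field $\{x\in F: xXY\subseteq XY\}$.
Then
\[
\dim XY\geq\dim X+\dim Y-[M:F_0].
\]
\end{theorem}

We turn to ring class fields. Let $k=\Q(\sqrt D)$ and
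$\Gamma_D=\Gal(H_D/k)$. We use the following facts from class field theory.
\begin{itemize}
\item The field $H_D$ is Galois over $\Q$ and unramified at the primes not
dividing $D$.
\item Every element of $\Gal(H_D/\Q)$ outside $\Gamma_D$ has order $2$ and
acts on $\Gamma_D$ by inversion.
\item The reciprocity map $(\OO_k\otimes\Z_p)^\times\to\Gamma_D$ is trivial on
$\Z_p^\times$, and an inertia group at $p$ in $\Gal(H_D/\Q)$ has order at most
$4p^{\ord_pD}$.
\end{itemize}

\begin{lemma}
\label{ringclass}
Let $K$ be a number field and let $\epsilon>0$. There is a constant $C_1$ such
that, for every $D$ and every Galois extension $M/K$ contained in $KH_D$,
\[
\log[M:K]\leq(1+\epsilon)\,\delta(M/K)+C_1.
\]
\end{lemma}

\pf View $R=\Gal(KH_D/M)$ as a subgroup of $\Gal(H_D/\Q)$.

Suppose first that $R\not\subseteq\Gamma_D$. Then $\Gal(M/K)$ is killed by
$2$. If $\omega$ primes of $K$ ramify in $M$, Kummer theory gives
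$[M:K]\ll_K2^\omega$. Each ramified prime $\mathfrak p$ contributes at least
$\log{\rm N}\mathfrak p/(2[K:\Q])$ to $\delta(M/K)$. Hence
$\omega\leq\delta(M/K)+O_K(1)$, and the result follows.

Now suppose that $R\subseteq\Gamma_D$. Then $M=KM_0$, where $M_0=H_D^R$ is
Galois over $\Q$ and contains $k$. Since $\rd(M)\geq\rd(M_0)$, it is enough to
show that
\begin{equation}
\label{rcgoal}
\log[M_0:\Q]\leq(1+\epsilon)\log\rd(M_0)+O_\epsilon(1).
\end{equation}
Let $d$ be the discriminant of $k$, and let $I_p$ be the image of
$(\OO_k\otimes\Z_p)^\times$ in $\Gal(M_0/k)$. The narrow class number of $k$
is $O(|d|^{1/2}\log|d|)$, so
\[
[M_0:\Q]\ll|d|^{1/2}\log|d|\cdot\prod_p|I_p|.
\]

The conductor of a character of $I_p$ is invariant under $\Gal(k/\Q)$, since
the conjugate character is the inverse. The invariant ideals $\f$ supported
above $p$ form a chain, and each satisfies
\[
\bigl|(\OO_k/\f)^\times/\Z_p^\times\bigr|\leq2({\rm N}\f)^{1/2}.
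\]
So if the characters of $I_p$ are listed by increasing conductor, the $i$th
conductor $\f_i$ satisfies $({\rm N}\f_i)^{1/2}\geq i/2$. The geometric mean
of these numbers is at least $|I_p|/(2e)$. The conductor-discriminant formula
now gives
\[
\rd(M_0)\geq|d|^{1/2}(2e)^{-\omega}\prod_p|I_p|,
\]
where $\omega$ is the number of $p$ with $I_p\neq1$. Therefore
\[
\log[M_0:\Q]\leq\log\rd(M_0)+\omega\log(2e)+\log\log|d|+O(1).
\]
Each of these $\omega$ primes contributes at least $\frac12\log p$ to
$\log\rd(M_0)$, and $\rd(M_0)\geq|d|^{1/2}$. This proves (\ref{rcgoal}).
\qed

The last lemma is a standard weight argument.

\begin{lemma}
\label{torsion}
In the situation of Theorem~\ref{maintheorem}, the torsion subgroup of $A(KL)$
is finite.
\end{lemma}

\pf We first show that the abelianization of $\Gal(L/\Q)$ has finite exponent.
It is topologically generated by the images of the inertia groups at the
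finite primes. Only finitely many primes $p$ divide two of the $D_i$. For each
of them $\ord_pD_i$ is bounded, so inertia at $p$ has finite exponent.

If $p$ divides $D_i$ alone, an element $\tau$ of inertia at $p$ acts trivially
on $H_{D_j}$ for all $j\neq i$. Any element of $\Gal(L/\Q)$ which is
nontrivial on $\Q(\sqrt{D_i})$ therefore conjugates $\tau^2$ to $\tau^{-2}$.
So $\tau^4$ is a commutator. It follows that some integer $m\geq1$ kills the
abelianization.

Let $B/\Q$ be the Weil restriction of $A$. The group $A(KL)$ is a direct
factor of $B(L)=A(K\otimes L)$, so it suffices to treat $B(L)$. Let $p$ be a
prime of good reduction for $B$, with Frobenius eigenvalues $\pi_j$. For every
nonempty set $J$ of indices, the algebraic integer
\[
\alpha_J=\prod_{j\in J}\pi_j^m-1
\]
is nonzero, because $|\pi_j|=\sqrt p$.

If $\ell\neq p$ and $B(L)[\ell]\neq0$, then the determinant of Frobenius on
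$B(L)[\ell]$ is an $m$th root of unity. So $\ell$ divides the norm of some
$\alpha_J$, which leaves finitely many $\ell$. If $B(L)[\ell^\infty]$ were
infinite for one of them, the same argument applied to its Tate module, with a
prime $p\neq\ell$, would give $\alpha_J=0$ for some $J$.
\qed

\section{Proof of Theorem~\ref{maintheorem2}}
\label{proofsection}

We may assume that $\hhat$ is attached to a very ample $\LL$ as in
Section~\ref{backgroundsection}. Fix a basis of $H^0(A,\LL)$ over $K$, scaled
so that its members have sup norm at most $1$ at all finite places. Let
$c\geq1$ bound their sup norms at the archimedean places.

Let $0<\eta\leq1/(2s+2)$. Let $n$ be so large that Lemma~\ref{kernel} holds
for all embeddings of $K$, and that
\[
\lambda:=\frac{r}{2^{g+2}b}\geq2.
\]
We will choose $\eta$ and $n$ at the end, in terms of $A,b,s,\epsilon$ only.
Assume from now on that
\[
\hhat(P)<C:=\min(n^{-2},\,\epsilon_n/4).
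\]

Some member $u_0$ of our basis does not vanish at $nP$. Then $u=[n]^*u_0$ is a
section of $\MM=[n]^*\LL$ which vanishes at no conjugate of $P$, and which has
the same sup norms as $u_0$.

Put $F_0=F^H$. For each $G$-conjugate $Q$ of $P$, let $V(Q)\subseteq F$ be the
$F_0$-span of the numbers $(f/u)(Q)$ with $f\in H^0(A,\MM)$. Each $V(Q)$
contains $1$. By hypothesis~(1) and the very ampleness of $\MM$, these spaces
together generate the field $F$.

\medskip
\underline{{\bf Step 1:}} A product of few of the spaces $V(Q)$ is large.
\smallskip

Let $a$ be the least integer with $\lambda^a\geq|N|/\eta$. We claim that there
are conjugates $Q_1,\ldots,Q_a$ of $P$ such that $W=V(Q_1)\cdots V(Q_a)$
satisfies
\begin{equation}
\label{bigW}
\dim_{F_0}W\geq(1-\eta)|N|.
\end{equation}

For $\sigma\in N$, let $v_\sigma$ be the unit vector in the direction of
$e_{\sigma Q_1}\otimes\cdots\otimes e_{\sigma Q_a}$. Under the isomorphism
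$F\otimes_{F_0}\C\cong\C^H$, the space $W\otimes\C$ is the image of
$H^0(A_\C,\MM)^{\otimes a}$ under evaluation on the $H$-orbit of
$(Q_1,\ldots,Q_a)$. So $\dim W$ is at least the rank of the Gram matrix of the
$v_\sigma$. The Cauchy--Schwarz inequality for the eigenvalues of that matrix
gives
\begin{equation}
\label{gram}
\dim W\geq\frac{|N|^2}{|N|+\sum_{\sigma\neq\tau}
|\langle v_\sigma,v_\tau\rangle|^2}.
\end{equation}

Choose $Q_i=\gamma_iP$, with the $\gamma_i\in G$ independent and uniformly
distributed. Let $\sigma\neq\tau$ in $N$, and put $\nu=\tau^{-1}\sigma$. For
$\gamma\in G$ we have
\[
\sigma\gamma P-\tau\gamma P=\tau\gamma\,(\gamma^{-1}\nu\gamma P-P).
\]
Since $\theta_n$ is positive, it follows that
\[
\theta_n(\sigma\gamma P-\tau\gamma P)\leq
\sum_{\nu'}\theta_n\bigl(\tau\gamma(\nu'P-P)\bigr),
\]
where $\nu'$ runs over the at most $b$ conjugates of $\nu$. Each point
$\nu'P-P$ is non-torsion by hypothesis~(2), and has height at most
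$4\hhat(P)<\epsilon_n$. By Lemma~\ref{equidistribution}, the right-hand side
has average at most $2^{g+1}b/r$ over $\gamma\in G$.

Lemma~\ref{kernel} and independence now show that
$|\langle v_\sigma,v_\tau\rangle|^2$ has expected value at most
$\lambda^{-a}$. For some choice of the $\gamma_i$, the sum in (\ref{gram}) is
therefore at most $|N|^2\lambda^{-a}\leq\eta|N|$. This proves (\ref{bigW}).

\medskip
\underline{{\bf Step 2:}} A slightly longer product is all of $F$.
\smallskip

Put $m=a+\lceil s/\eta\rceil$. We claim that, given a nonzero $F_0$-subspace
$X$ of $F$, we can multiply $X$ by $m$ of the spaces $V(Q)$ so that the result
has dimension at least
\[
\min\bigl(|H|,\ \dim X+(1-2\eta)|N|\bigr).
\]
Additional factors never decrease the dimension, so it is enough to use at
most $m$ of them.

Let $M$ be the stabilizer of $XW$, as in Theorem~\ref{Kneser}. If
$[M:F_0]\leq\eta|N|$, that theorem and (\ref{bigW}) show that $XW$ is already
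large enough. Otherwise $XW$ is a vector space over $M$, and $[F:M]<s/\eta$.
Since the $V(Q)$ generate $F$, a proper nonzero $M$-subspace of $F$ cannot be
stable under all of them. So multiplication by a suitable $V(Q)$ increases its
dimension over $M$. After fewer than $s/\eta$ such multiplications we reach
$F$. This proves the claim.

Put $T=(s+1)m$, and apply the claim $s+1$ times starting from $X=F_0$. We
obtain conjugates $P_1,\ldots,P_T$ of $P$ such that the increasing sequence of
spaces
\[
W_0=F_0,\qquad W_t=V(P_1)\cdots V(P_t)
\]
satisfies $\dim W_{jm}\geq j(1-2\eta)|N|$ for $0\leq j\leq s$. Since
$(s+1)(1-2\eta)\geq s$, we also have $W_T=F$.

Put $W_{-1}=0$ and $\rho_t=\dim W_t/W_{t-1}$. Then $\sum_t\rho_t=|H|$, and
\begin{equation}
\label{levels}
\sum_{t=0}^Tt\rho_t=\sum_{t=0}^{T-1}\bigl(|H|-\dim W_t\bigr)
\leq m\sum_{j=0}^s\bigl(|H|-j(1-2\eta)|N|\bigr)
=\frac{1+2\eta}{2}\,T|H|.
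\end{equation}

\medskip
\underline{{\bf Step 3:}} A lattice whose degree contains the discriminant.
\smallskip

Let $\Omega\supseteq F$ be a sufficiently large number field, and identify
$F\otimes_{F_0}\Omega$ with $\Omega^H$ by means of
$x\otimes1\mapsto(\sigma x)_{\sigma\in H}$. For $\sigma\in H$ and a place $v$
of $\Omega$, put
\[
w_{\sigma,v}=\prod_{t=1}^T\|u(\sigma P_t)\|_v.
\]
At the finite places these numbers are rational powers of the residue
characteristic, and almost all of them equal $1$. So we may assume that they
lie in the value groups of $\Omega$.

Let $\UU'\subset\Omega^H$ be the lattice defined by the conditions
$w_{\sigma,v}|x_\sigma|_v\leq1$ at the finite places. Give it the archimedean
norms $\|x\|_v^2=\sum_\sigma w_{\sigma,v}^2|x_\sigma|_v^2$. It is an
orthogonal sum of lattices of rank one, and the local decomposition of the
height gives
\[
\dhat\UU'=|H|\,Tn^2\hhat(P).
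\]

Call a finite place {\em good} if it lies over a place of good reduction of
$A/K$. At the good places $w$ of $F$, the conditions
$|x|_w\prod_t\|u(P_t)\|_w\leq1$ define a fractional ideal $\mathfrak a$. Let
$\UU\subseteq\UU'$ be the lattice which equals
$\mathfrak a\otimes_{\OO_{F_0}}\OO_\Omega$ at the good places and equals
$\UU'$ at the others, with the same archimedean norms.

The ideal $\mathfrak a$ is principal locally over $\OO_{F_0}$. So at a good
place the inclusion $\UU\subseteq\UU'$ has determinant $\det(\sigma x_i)$,
where $(x_i)$ is a local basis of $\OO_F$ over $\OO_{F_0}$. The square of this
determinant generates the relative discriminant. Hence
\begin{equation}
\label{upper}
\frac{\dhat\UU}{|H|}=Tn^2\hhat(P)-\frac12\delta_A(F/F_0)
\leq T-\frac12\delta_A(F/F_0).
\end{equation}

\medskip
\underline{{\bf Step 4:}} A lower bound for the degree.
\smallskip

For $1\leq t\leq T$, apply Theorem~\ref{Bost} to $A^t$, the line bundle
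$\MM^{\boxtimes t}$, and the $H$-orbit of $(P_1,\ldots,P_t)$. We obtain a
semistable lattice $\EE_t$ with
\[
\mu(\EE_t)=t\Bigl(\frac14\log r-c_1\Bigr),\qquad
c_1=\frac12h_F(A)+\frac g4\log2\pi.
\]
Put $\EE_0=\OO_\Omega$. Consider the evaluation maps
\[
\varphi_t:\EE_t\to\Omega^H,\qquad
f\mapsto\Bigl(\frac{f}{u^{\boxtimes t}}
(\sigma P_1,\ldots,\sigma P_t)\Bigr)_{\sigma\in H}.
\]
The image of $\varphi_t$ spans $W_t\otimes\Omega$.

We check that this image lies in $\UU$. Recall that $u$ has sup norm at most
$1$ at every finite place. At a place which is not good, the assertion follows
from Theorem~\ref{Bost}(1). At a good place, Theorem~\ref{Bost}(2) and flat
base change show that $\EE_t$ is generated by integral sections defined over
$K$. Such a section is mapped to an element of $F$ which lies locally in
$\mathfrak a$.

By Lemma~\ref{kernel}, the squared Hilbert--Schmidt norm of $\varphi_t$ at an
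archimedean place is at most $|H|\,(2r)^tc^{2T}$.

Let $\UU_t=\UU\cap(W_t\otimes\Omega)$. Whenever $\rho_t>0$, apply
Lemma~\ref{slopelemma} to the induced map $\EE_t\to\UU_t/\UU_{t-1}$. Adding
the results, we get
\[
\dhat\UU\geq\sum_{\rho_t>0}\rho_t\Bigl(
t\Bigl(\frac14\log r-c_1\Bigr)-\frac t2\log2r-T\log c
-\frac12\log\frac{|H|}{\rho_t}\Bigr).
\]
By concavity of the logarithm,
\[
\sum_{\rho_t>0}\rho_t\log\frac{|H|}{\rho_t}\leq|H|\log(T+1)\leq|H|T.
\]
Together with (\ref{levels}), this gives
\begin{equation}
\label{lower}
\frac{\dhat\UU}{|H|}\geq-T\Bigl(\frac{1+2\eta}{8}\log r+c_2\Bigr),
\end{equation}
where $c_2$ depends only on $A$, $\LL$ and the chosen basis. In particular, it
does not depend on $n$.

Comparing (\ref{upper}) and (\ref{lower}), we find that
\[
\delta_A(F/F_0)\leq T\Bigl(\frac{1+2\eta}{4}\log r+2c_2+2\Bigr).
\]
Moreover
\[
T\leq(s+1)\frac{\log|N|}{\log r-\log(2^{g+2}b)}+O_{s,\eta}(1).
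\]
As $n\to\infty$, the resulting coefficient of $\log|N|$ tends to
$(1+2\eta)(s+1)/4$. We choose $\eta$ small, and then $n$ large, so that this
coefficient is at most $(s+1)/4+\epsilon$. The remaining terms are then
bounded by a constant $C'$.
\qed

\section{Proof of Theorem~\ref{maintheorem}}
\label{proofsection2}

We are free to enlarge $K$. Over a finite extension, $A$ is isogenous to a
product of geometrically simple abelian varieties, and the strong discreteness
property passes from the factors to $A$. So we may assume that $A$ is
geometrically simple.

We first arrange for $\Gal(KL/K)$ to be a direct product. Let $S$ be the
finite set of rational primes which divide two of the $D_i$ or lie under a
place of bad reduction of $A$. For $p\in S$, the ramification indices of $p$
in the fields $H_{D_i}$ are bounded. The maximal unramified extension of
$\Q_p$ has only finitely many extensions of each degree. After enlarging $K$,
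we may therefore assume that $KL/K$ is unramified above $S$.

The group $\Gal(KL/K)$ is metabelian. By the finiteness of narrow class
numbers, the maximal subextension of $KL/K$ unramified at all finite places is
finite over $K$. We replace $K$ by it.

Put $L_i=KH_{D_i}$ and $G_i=\Gal(L_i/K)$. No prime of $K$ ramifies in two of
the $L_i$. So the intersection of $L_i$ with the compositum of the others is
unramified at all finite places, and hence equals $K$. Thus
\[
\Gal(KL/K)=\prod_iG_i.
\]

By Lemma~\ref{torsion}, some integer $e\geq1$ kills the torsion subgroup of
$A(KL)$. Let $C,C'$ be constants which are admissible in
Theorem~\ref{maintheorem2} for $b=2$, $\epsilon=1/20$, and both $s=1$ and
$s=2$. Let $Q\in A(KL)$ satisfy $\hhat(Q)<C/e^2$, and put $P=eQ$. Then
$\hhat(P)<C$. If $\sigma\in\Gal(KL/K)$ and $\sigma P-P$ is torsion, then
$\sigma Q-Q$ is torsion, and so $\sigma P=P$.

Let $R_i\subseteq G_i$ be the normal subgroup of elements which fix every
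conjugate of $P$, and let $M_i=L_i^{R_i}$. All but finitely many of the $M_i$
equal $K$. Their compositum $F$ is a finite Galois extension of $K$ with group
$G=\prod_i\Gal(M_i/K)$, and $P\in A(F)$.

Fix $i$. Let $H$ be the factor $\Gal(M_i/K)$ of $G$, and let $N\subseteq H$ be
the image of $G_i\cap\Gamma_{D_i}$. We check the hypotheses of
Theorem~\ref{maintheorem2}.
\begin{itemize}
\item Both $H$ and $N$ are normal in $G$, and $[H:N]\leq2$.
\item The only possible conjugates of $\sigma\in N$ are $\sigma$ and
$\sigma^{-1}$.
\item By the definition of $R_i$, no nontrivial element of $H$ fixes all the
conjugates of $P$. This is hypothesis~(1).
\item If $\sigma\in N$ and $\sigma P-P$ is torsion, then $\sigma^{\pm1}$ fixes
$P$. Hence $\sigma$ fixes every conjugate of $P$, and $\sigma=1$. This is
hypothesis~(2).
\end{itemize}

The extensions $M_i/K$ and $F^H/K$ are linearly disjoint and have coprime
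discriminants. Also $M_i/K$ is unramified at the places of bad reduction of
$A$. Therefore $\delta_A(F/F^H)=\delta(M_i/K)$. Theorem~\ref{maintheorem2}
and Lemma~\ref{ringclass}, the latter with $\epsilon=1/8$, now give
\[
\delta(M_i/K)\leq\frac45\log[M_i:K]+C'
\leq\frac9{10}\,\delta(M_i/K)+\frac45C_1+C'.
\]
So $\delta(M_i/K)$ is bounded independently of $i$ and $Q$. By
Lemma~\ref{ringclass}, so is $[M_i:K]$.

By Hermite's theorem, the fields $M_i$ belong to a finite set which does not
depend on $Q$. Hence $P$ is defined over a fixed number field, and Northcott's
theorem leaves finitely many possibilities for $P$. Since $eQ=P$, there are
only finitely many points $Q\in A(KL)$ with $\hhat(Q)<C/e^2$.
\qed

\begin{thebibliography}{99}

\bibitem{AD}
F.~Amoroso and S.~David,
{\em Le probl\`eme de Lehmer en dimension sup\'erieure},
J. Reine Angew. Math. {\bf 513} (1999), 145--179.

\bibitem{ADZ}
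F.~Amoroso, S.~David and U.~Zannier,
{\em On fields with Property (B)},
Proc. Amer. Math. Soc. {\bf 142} (2014), 1893--1910.

\bibitem{AM}
F.~Amoroso and D.~Masser,
{\em Lower bounds for the height in Galois extensions},
Bull. London Math. Soc. {\bf 48} (2016), 1008--1012.

\bibitem{Baker}
M.~Baker,
{\em Lower bounds for the canonical height on elliptic curves over abelian
extensions},
Int. Math. Res. Not. (2003), no.~29, 1571--1589.

\bibitem{BS}
M.~Baker and J.~Silverman,
{\em A lower bound for the canonical height on abelian varieties over abelian
extensions},
Math. Res. Lett. {\bf 11} (2004), 377--396.

\bibitem{Bost1}
J.-B.~Bost,
{\em P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de
nombres},
S\'eminaire Bourbaki, Exp.~795, Ast\'erisque {\bf 237} (1996), 115--161.

\bibitem{Bost2}
J.-B.~Bost,
{\em Intrinsic heights of stable varieties and abelian varieties},
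Duke Math. J. {\bf 82} (1996), 21--70.

\bibitem{Bost3}
J.-B.~Bost,
{\em Arakelov geometry on abelian varieties},
Conference on Arithmetical Geometry, Max-Planck-Institut f\"ur Mathematik,
preprint 96-51, 1996.

\bibitem{Galateau}
A.~Galateau,
{\em Small height in fields generated by singular moduli},
Proc. Amer. Math. Soc. {\bf 144} (2016), 2771--2786.

\bibitem{Habegger}
P.~Habegger,
{\em Small height and infinite nonabelian extensions},
Duke Math. J. {\bf 162} (2013), 2027--2076.

\bibitem{HLX}
X.-D.~Hou, K.~H.~Leung and Q.~Xiang,
{\em A generalization of an addition theorem of Kneser},
J. Number Theory {\bf 97} (2002), 1--9.

\bibitem{JT}
P.~K.~Jha and R.~Thangadurai,
{\em Heights in algebraic extensions of bounded root discriminant},
preprint, arXiv:2612.33963.

\bibitem{Pazuki}
F.~Pazuki,
{\em Theta height and Faltings height},
Bull. Soc. Math. France {\bf 140} (2012), 19--49.

\bibitem{Silverman}
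J.~Silverman,
{\em Lower bounds for height functions},
Duke Math. J. {\bf 51} (1984), 395--403.

\bibitem{Widmer}
M.~Widmer,
{\em On certain infinite extensions of the rationals with Northcott property},
Monatsh. Math. {\bf 162} (2011), 341--353.

\bibitem{Zhang}
S.~Zhang,
{\em Equidistribution of small points on abelian varieties},
Ann. of Math. (2) {\bf 147} (1998), 159--165.

\end{thebibliography}

\end{document}
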